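\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Corruption Robust Phase Retrieval\\ via Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $x_0\in\R^n$ from $m=O(n)$ Gaussian magnitude measurements $|\langle a_i,x_0\rangle|+\eta_i$, a constant fraction of which have been altered by an adversary. Hand and Voroninski proved that the linear program RobustPhaseMax solves this problem exactly when given an anchor vector within $0.5\|x_0\|_2$ of the signal. We give a short, self-contained proof of their theorem. The slack spent on each clean measurement is bounded below by the defect in a scalar triangle inequality, and these defects add up to a combination of three $\ell_1$ norms. Recovery then follows deterministically from two classical properties of Gaussian matrices, both obtained from one covering argument. The proof applies to all signals at once, and the constant $0.5$ can be replaced by any number less than $1$.
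\end{abstract}

\section{Introduction}

Phase retrieval asks for a vector given only the magnitudes of linear measurements of it. In applications, some of the recorded magnitudes may be entirely wrong, and one would like to recover the vector exactly without knowing which ones. The semidefinite approach of PhaseLift \cite{CSV} tolerates a constant fraction of such errors \cite{Hand}, at the price of optimizing over $n\times n$ matrices. Nonconvex methods that work in $\R^n$ and tolerate outliers include median truncation \cite{ZCL} and least absolute deviations \cite{DR,HLX,KL}.

There is also a convex approach in $\R^n$. The PhaseMax program of Bahmani and Romberg \cite{BR} and Goldstein and Studer \cite{GS} maximizes the correlation with a rough estimate of the signal, called the anchor, while treating each measurement as an upper bound. Hand and Voroninski gave an elementary analysis of it for clean data \cite{HVelem}. They then introduced RobustPhaseMax \cite{HV}, in which the upper bounds may be violated at a linear cost, and proved exact recovery from $O(n)$ Gaussian measurements with a constant fraction of adversarial corruptions. A related program, which constrains the total violation instead of penalizing it, was analyzed by the small-ball method in \cite{BRanch}.

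The proof in \cite{HV} is the only one we know of for this guarantee. It works with the products $\langle a_i,x_0\rangle\langle a_i,h\rangle$, where $h$ is a perturbation of the signal, and truncates the first factor so that the products can be compared with the penalty. Its seven lemmas include a concentration bound for a truncated covariance matrix, a uniform lower bound for the truncated products, a trigonometric integral for their mean, and three union bounds over the possible sets of corrupted indices.

In this paper we show that all of these steps can be avoided. Our argument works with
\[
\tfrac12\bigl(|p|+|q|-|p-q|\bigr)
\]
in place of a product $pq$. This quantity lies between $0$ and $|q|$, so it needs no truncation, and it vanishes unless $p$ and $q$ have the same sign. Summing it over the measurements leaves only $\ell_1$ norms of vectors in the range of the measurement matrix $A$. It is therefore enough to know that $\|Ax\|_1$ is nearly proportional to $\|x\|_2$ and that $\|A\|=O(\sqrt m)$. Neither property refers to the signal, the anchor or the corruptions, and the only Gaussian moments we use are $\E|z|$ and $\E z^2$.

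Several ingredients come from earlier work. The comparison of a feasible point with the true one, with clean and corrupted indices treated separately, follows \cite{HV}, as does the use of a spectral norm bound for the corrupted indices. The two properties of $A$ are classical; see \cite{FLM}, \cite[Lemma 2.1]{PV} and \cite{V}. The closest precedent for our main step is the curvature argument of Plan and Vershynin \cite[Section 3]{PV}. They observe that vectors with the same sign pattern give equality in the $\ell_1$ triangle inequality, and then use the near isometry to pass to the Euclidean norm. Foucart \cite{Foucart} derived guarantees for one-bit compressed sensing from the same type of isometry. What we add is the observation that the defect in this triangle inequality controls the slack variables of RobustPhaseMax.

\section{Main result}

Let $A$ be the $m\times n$ matrix with rows $a_1,\dots,a_m$. For a signal $x_0\in\R^n$ and corruptions $\eta\in\R^m$, the data are $b_i=|\langle a_i,x_0\rangle|+\eta_i$. Given an anchor $\phi\in\R^n$ and a penalty $\lambda>0$, RobustPhaseMax is the following linear program in $(x,e)\in\R^n\times\R^m$:
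\begin{equation}\label{RPM}
\begin{array}{ll}
\max & \langle\phi,x\rangle-\lambda\sum_{i=1}^m e_i\\[.4em]
\text{s.t.} & |\langle a_i,x\rangle|\le b_i+e_i,\quad e_i\ge0,\quad i=1,\dots,m.
\end{array}
\end{equation}
We write $\eta^-=\min(\eta,0)$, taken entrywise.

\begin{theorem}\label{thm:main}
Fix $M\ge7$ and $0<\rho<1$. There are constants $c,\gamma,\delta>0$ with the following property. Let $a_1,\dots,a_m$ be independent $\mathcal N(0,I_{n\times n})$ vectors, with $m\ge cn$. Then, with probability at least $1-4e^{-\gamma m}$, the pair $(x_0,-\eta^-)$ is the unique maximizer of \eqref{RPM} simultaneously for all $x_0,\phi,\lambda,\eta$ satisfying
\[
\|\phi-x_0\|_2<\rho\|x_0\|_2,\qquad
\frac7m\|x_0\|_2\le\lambda\le\frac Mm\|x_0\|_2,\qquad
|\supp(\eta)|\le\delta m.
\]
\end{theorem}

Taking $\rho=0.5$ gives Theorem 1 of \cite{HV}, which is stated for a fixed signal and with the smaller probability $1-9me^{-\gamma m}$. Anchors at distance $\|x_0\|_2$ cannot be allowed, because for $\phi=0$ the program does not distinguish $x$ from $-x$. As in \cite{HV}, the statement leaves $\delta$ unspecified and we do not optimize it. Our choice is of order $M^{-2}$, while for large $M$ the longer proof in \cite{HV} permits order $1/(M\sqrt{\log M})$.

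\section{Proofs}

Let $\mu=\sqrt{2/\pi}$, which is the mean of $|z|$ for $z\sim\mathcal N(0,1)$, and define the seminorm
\[
N(x)=\frac{1}{\mu m}\|Ax\|_1 .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eps$ and $\delta$ so that $8\eps=6M\sqrt\delta=(1-\rho)/2$. By Lemma \ref{lem:gauss} below, if $m\ge cn$, then with probability at least $1-4e^{-\gamma m}$,
\begin{equation}\label{event}
\bigl|N(x)-\|x\|_2\bigr|\le\eps\|x\|_2
\quad\text{and}\quad
\|Ax\|_2\le3\sqrt m\,\|x\|_2
\qquad\text{for all }x\in\R^n .
\end{equation}
The rest of the proof is deterministic. The hypothesis on $\phi$ forces $x_0\ne0$. Dividing $x_0,\phi,\lambda,\eta$ and the variables $x,e$ by $\|x_0\|_2$, we may assume $\|x_0\|_2=1$.

The pair $(x_0,-\eta^-)$ is feasible. Write any other feasible pair as $(x,e)=(x_0+rv,\,-\eta^-+g)$, with $r\ge0$ and $\|v\|_2=1$. We must show that
\begin{equation}\label{goal}
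r\langle\phi,v\rangle<\lambda\sum_{i=1}^m g_i .
\end{equation}
Put $p=Ax_0$, $q=Av$ and $\Omega=\supp(\eta)$. The constraints read
\begin{equation}\label{feas}
e_i\ge0\qquad\text{and}\qquad e_i+\eta_i\ge|p_i+rq_i|-|p_i| .
\end{equation}
Since $g_i=\min(e_i,\,e_i+\eta_i)$, they imply
\begin{equation}\label{any}
g_i\ge-r|q_i|\qquad\text{for all }i .
\end{equation}
If $r=0$, then $g\ge0$ and $g\ne0$, so \eqref{goal} holds. From now on, $r>0$.

First, we bound each $g_i$ from below by means of
\[
d_i=\tfrac12\bigl(|p_i|+|q_i|-|p_i-q_i|\bigr).
\]
The triangle inequality gives $0\le d_i\le|q_i|$. Let $i\notin\Omega$, so that $\eta_i=0$ and $g_i=e_i$. If $p_iq_i\le0$, then $d_i=0$ and $g_i\ge0$. If $p_iq_i>0$, then \eqref{feas} gives $g_i\ge r|q_i|$. In both cases $g_i\ge rd_i$. For $i\in\Omega$, \eqref{any} gives $g_i\ge rd_i-2r|q_i|$. Summing over $i$,
\begin{equation}\label{split}
\frac{\lambda}{r}\sum_{i=1}^m g_i\ \ge\
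\underbrace{\lambda\sum_{i=1}^m d_i}_{I}\ -\ \underbrace{2\lambda\sum_{i\in\Omega}|q_i|}_{II}.
\end{equation}

Second, we estimate the two terms. We have $d_i\ge0$ and $\lambda\ge7/m\ge4/(\mu m)$, so
\begin{align*}
I&\ge2\bigl(N(x_0)+N(v)-N(x_0-v)\bigr)\\
&\ge4-2\|x_0-v\|_2-8\eps\\
&\ge1+\langle x_0,v\rangle-8\eps .
\end{align*}
The second line uses \eqref{event} and $\|x_0-v\|_2\le2$. The third uses $2t\le2+t^2/2$ for $t=\|x_0-v\|_2$, where $t^2/2=1-\langle x_0,v\rangle$. By the Cauchy--Schwarz inequality and \eqref{event},
\[
II\le\frac{2M}{m}\sqrt{\delta m}\,\|Av\|_2\le6M\sqrt\delta .
\]

Finally, $8\eps+6M\sqrt\delta=1-\rho$, and hence
\[
I-II\ \ge\ \langle x_0,v\rangle+\rho\ >\ \langle x_0,v\rangle+\|\phi-x_0\|_2\ \ge\ \langle\phi,v\rangle .
\]
Together with \eqref{split}, this is \eqref{goal}.
\end{proof}

It remains to establish \eqref{event}. We include the standard argument, which needs two textbook facts. The first is that for $0<\tau<1$, the unit sphere of $\R^n$ has a $\tau$-net with at most $(1+2/\tau)^n$ points \cite[Lemma 5.2]{V}. The second is Chernoff's bound \cite{Chernoff}: if $Z_1,Z_2,\dots$ are i.i.d.\ with a moment generating function that is finite near $0$, then for every $t>0$ there is $\kappa>0$, depending only on $t$ and the law of $Z_1$, such that
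\[
\PP\Bigl(\Bigl|\frac1m\sum_{i=1}^mZ_i-\E Z_1\Bigr|>t\Bigr)\le2e^{-\kappa m}\qquad\text{for all }m\geq 1.
\]

\begin{lemma}\label{lem:gauss}
For every $0<\eps<1$ there are $c,\gamma>0$ such that, if $m\ge cn$ and $A$ has i.i.d.\ $\mathcal N(0,1)$ entries, then \eqref{event} holds with probability at least $1-4e^{-\gamma m}$.
\end{lemma}

\begin{proof}
Let $\tau=\eps/5$. For a fixed unit vector $y$, the entries $z_i$ of $Ay$ are independent standard Gaussians. Chernoff's bound, applied to $|z_i|/\mu$ and to $z_i^2$, gives $\kappa=\kappa(\eps)>0$ such that
\begin{equation}\label{net}
|N(y)-1|\le\tau\qquad\text{and}\qquad\|Ay\|_2\le2\sqrt m
\end{equation}
with probability at least $1-4e^{-\kappa m}$. Set $\gamma=\kappa/2$ and $c=\gamma^{-1}\log(1+2/\tau)$. If $m\ge cn$, the unit sphere has a $\tau$-net with at most $e^{\gamma m}$ points, so \eqref{net} holds at every point of the net with probability at least $1-4e^{-\gamma m}$.

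On this event, let $x$ be any unit vector and let $y$ be a point of the net with $\|x-y\|_2\le\tau$. Then $\|Ax\|_2\le2\sqrt m+\tau\|A\|$. Maximizing over $x$ gives $\|A\|\le2\sqrt m/(1-\tau)\le3\sqrt m$. Consequently,
\[
|N(x)-1|\le|N(y)-1|+N(x-y)\le\tau+\frac{\|A(x-y)\|_2}{\mu\sqrt m}\le\tau+\frac{3\tau}{\mu}\le5\tau=\eps .
\]
Both bounds in \eqref{event} now follow by homogeneity.
\end{proof}

\end{document}
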